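# Editing to comparability, permutation and interval graphs is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $2^{O(k^5)}n^{O(1)}$-time algorithm that decides whether $k$ modifications turn a graph into a comparability graph. The same bound holds for co-comparability, permutation and interval graphs. The modifications are vertex deletions, edge deletions and edge insertions, with a separate budget for each. This answers the main question of Bożyk, Derbisz, Krawczyk, Novotná and Okrasa, and their question on two-dimensional posets. It also settles the edge versions of these problems, including Interval Editing.

## 1. Introduction

For a graph class $\mathcal C$, we study the following problem.

> **$\mathcal C$-Editing.** Given an $n$-vertex graph $G$ and integers $k_1,k_2,k_3\ge0$, can $G$ be turned into a member of $\mathcal C$ by deleting at most $k_1$ vertices, deleting at most $k_2$ edges and inserting at most $k_3$ edges? The parameter is $k=k_1+k_2+k_3$.

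Vertex deletion, edge deletion and completion are special cases. Edge editing with a single budget is solved by trying every split of that budget.

### Previous results

Cai [2] proved that $\mathcal C$-Editing is fixed-parameter tractable (FPT) when $\mathcal C$ has finitely many minimal forbidden induced subgraphs. It is also FPT for chordal graphs [6] and unit interval graphs [4]. In contrast, vertex deletion to perfect graphs is W[2]-hard [16].

For interval graphs, completion [21], vertex deletion [5] and edge deletion [3] are FPT, and completion has a polynomial kernel [20]. Edge editing was left open; see [1].

For comparability, co-comparability and permutation graphs, Bożyk et al. [1] record all four modification problems as open. They solved vertex deletion to *bipartite* permutation graphs in time $O(9^kn^9)$. They asked for the parameterized complexity of vertex deletion to permutation graphs, to co-comparability graphs and to two-dimensional posets.

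Polynomial kernels were later found for the bipartite permutation case [9, 17]. Depian et al. [8] treat co-comparability vertex deletion under structural parameters, namely $k$ plus vertex integrity, or neighbourhood diversity. To our knowledge, the three questions above remained open for the parameter $k$ alone.

### New results

**Theorem 1.** Fix $h\ge5$ and a family $\mathcal F$ of graphs with at most $h$ vertices each. Let $\mathcal C$ be the intersection of one or more of the following classes:

- the comparability graphs;
- the co-comparability graphs;
- the $\mathcal F$-free graphs, that is, graphs with no induced subgraph in $\mathcal F$.

Then $\mathcal C$-Editing can be solved deterministically in time $2^{O(k^h)}n^{O(1)}$. The hidden constants depend only on $h$.

**Corollary 2.** The following problems can be solved in time $2^{O(k^5)}n^{O(1)}$:

1. $\mathcal C$-Editing for comparability, co-comparability, permutation, bipartite permutation and interval graphs;
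2. deciding whether at most $k$ elements can be deleted from a poset so that the rest has dimension at most two.

*Proof.* Permutation graphs are the graphs that are both comparability and co-comparability graphs [10, 19]. The bipartite ones among them are the triangle-free ones. Interval graphs are the $C_4$-free co-comparability graphs [14]. A poset has dimension at most two if and only if its incomparability graph is a comparability graph [10]. Apply Theorem 1 with $h=5$. ∎

### Method

The algorithm keeps a set of *active* vertices, which are the only ones a solution may touch. It shrinks this set until brute force is possible. The outer loop adapts the recursive understanding technique of Kawarabayashi and Thorup [18] and Chitnis et al. [7]. Our graphs can be dense, so we replace small separators by sets in which the outside vertices have only $O(k)$ distinct neighbourhoods.

There are two new ingredients.

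- **Hit or split (Section 3).** Given an obstruction to transitive orientation, we either find few active vertices to branch on, or find $O(k)$ vertices whose removal creates a module with many active vertices both inside and outside. The proof takes a majority vote over nearly disjoint forcing sequences.
- **Small checks (Section 4).** In a comparability graph, the outside of a set with $O(k)$ outside neighbourhoods can be summarized by a gadget on $O(k^2)$ vertices.

The proof of Theorem 1 relies on two external results: the max-flow min-cut theorem and the theorem of Ghouila-Houri stated below.

## 2. Forcing and modules

The material in this section is classical; see [12, 15]. Graphs are finite and simple.

An *arc* of a graph $H$ is an ordered pair of adjacent vertices, and $e^{-1}$ is the reverse of the arc $e$. For an orientation $Q$, put $Q(e)=1$ if $Q$ contains $e$, and $Q(e)=-1$ otherwise.

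An orientation is *quasi-transitive* if, on every induced path $a,b,c$, the two edges both point to $b$ or both point away from $b$. Every transitive orientation is quasi-transitive.

**Theorem (Ghouila-Houri [13]).** A graph has a transitive orientation, that is, it is a comparability graph, if and only if it has a quasi-transitive orientation.

For every induced path $a,b,c$, say that $(a,b)$ and $(c,b)$ *force* each other, and likewise $(b,a)$ and $(b,c)$. A *forcing sequence* is a sequence of arcs $e_0,\dots,e_\ell$, with $\ell\ge0$, in which consecutive arcs force each other. An orientation $Q$ is quasi-transitive exactly when $Q(\cdot)$ is constant on every forcing sequence.

**Fact 3.** Let $\Pi$ be a set of arcs of $H$. In polynomial time we can find either a quasi-transitive orientation containing $\Pi$, or a forcing sequence $e_0,\dots,e_\ell$ such that
$$e_\ell=e_0^{-1}\qquad\text{or}\qquad e_0,\ e_\ell^{-1}\in\Pi. \tag{1}$$
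These outcomes are mutually exclusive.

*Proof.* Compute the connected components of the forcing relation. If no sequence satisfies (1), the components come in pairs $I\ne I^{-1}$, and at most one member of each pair meets $\Pi$. Choose one member of each pair, taking the one that meets $\Pi$ if there is one. Conversely, (1) gives $Q(e_0)\neq Q(e_\ell)$ for every orientation $Q$ containing $\Pi$. ∎

A vertex $z\notin W$ *distinguishes* a set $W$ if it has both a neighbour and a non-neighbour in $W$. A *module* is a set that no vertex distinguishes. For $u\ne v$, let $\langle u,v\rangle_H$ be the smallest module of $H$ containing $u$ and $v$.

Modules containing $u$ have a standard description by reachability (compare [11]). Let $D_u$ be the digraph on $V(H)\setminus\{u\}$ with an arc $x\to y$ whenever $y\ne x$ and $y$ is adjacent to exactly one of $u,x$. A set $W\ni u$ is a module exactly when no arc of $D_u$ leaves $W\setminus\{u\}$. This construction commutes with taking induced subgraphs, which gives the following.

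**Fact 4.** If $u,v\in U\subseteq V(H)$ and $u\neq v$, then $\langle u,v\rangle_{H[U]}$ consists of $u$ and the vertices reachable from $v$ in $D_u[U\setminus\{u\}]$.

The next lemma is due to Gallai [12]. We include a proof for completeness.

**Lemma 5.** For edges $ab$ and $cd$ of $H$, we have $\langle a,b\rangle_H=\langle c,d\rangle_H$ if and only if some forcing sequence leads from $(a,b)$ to $(c,d)$ or to $(d,c)$.

*Proof.* Call two edges equivalent if they are joined by a sequence of edges in which consecutive ones form an induced path. Thus $ab$ and $cd$ are equivalent exactly when a forcing sequence as in the statement exists.

Let $C$ be an equivalence class and $S$ the set of ends of its edges. A vertex outside $S$ that is adjacent to one end of an edge of $C$ is also adjacent to the other end. Since $(S,C)$ is connected, $S$ is a module. A module containing one edge of a three-vertex induced path contains the whole path. Hence $S=\langle a,b\rangle_H$ for every $ab\in C$.

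It remains to show that $S$ determines $C$. We first prove:

$(*)$ If $z,a,b$ is a triangle with $ab\in C$ and $za,zb\notin C$, then $z\notin S$.

Let $b,a,c$ be an induced path, so that $ac\in C$ and $c\ne z$. Then $z$ is adjacent to $c$, as otherwise $za\in C$. The path $b,z,c$ is induced, so $zc\notin C$. Thus the hypothesis of $(*)$ passes from $ab$ to $ac$, and by repetition to every edge of $C$. So $z$ is not an end of any edge of $C$, proving $(*)$.

Suppose another class $C'$ has the same set $S$. Choose $va\in C$ and $vb\in C'$. These edges are inequivalent, so $a$ and $b$ are adjacent. Applying $(*)$ to $C$ with $z=b$ gives $ab\in C$. Symmetrically $ab\in C'$, a contradiction. ∎

## 3. Hit or split

Let $H$ be a graph, $\Pi$ a set of arcs, $A\subseteq V(H)$ a set of *active* vertices, and $p,q\ge1$ integers. A *repair* is a set $X\subseteq A$ with $|X|\le p$ such that $H-X$ has a quasi-transitive orientation containing every arc of $\Pi$ with both ends outside $X$.

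**Lemma 6.** Suppose that $\emptyset$ is not a repair. In time polynomial in $|V(H)|+p$, we can find one of the following.

- **Hit:** a set $B\subseteq A$ with $|B|\le24q$ that meets every repair.
- **Split:** a set $Y\subseteq A$ with $|Y|\le8p$ and a module $W$ of $H-Y$ such that $|A\cap W|\ge q$ and $|A\setminus(W\cup Y)|\ge q$.

*Proof.* The procedure stops as soon as it finds a split.

**Step 1: many witnesses for membership in a module.** Let $u\ne v$ and $w\in\langle u,v\rangle_H$. We find either a split, or a set $B(u,v,w)\subseteq A$ and vertex sets $P_1,\dots,P_{8p+1}$ such that:

- (i) $|B(u,v,w)|\le2q+1$ and $A\cap\{u,v,w\}\subseteq B(u,v,w)$;
- (ii) $u,v,w\in P_j$ and $w\in\langle u,v\rangle_{H[P_j]}$ for every $j$;
- (iii) each vertex of $A\setminus B(u,v,w)$ lies in at most one $P_j$.

If $w\in\{u,v\}$, take $B(u,v,w)=A\cap\{u,v\}$ and $P_j=\{u,v\}$.

Otherwise, Fact 4 gives a directed $v$–$w$ path $P$ in $D_u$. Let $B(u,v,w)$ consist of the first $q$ and the last $q$ active vertices of $P$, together with $u$ if it is active. If $P$ has at most $2q$ active vertices, all of them are included. Then (i) holds.

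In $D_u$, give capacity $1$ to the vertices of $A\setminus B(u,v,w)$, and infinite capacity to all other vertices and all arcs. Suppose there is a $v$–$w$ flow of value $8p+1$. Take an integral one, decompose it into $8p+1$ paths (not necessarily distinct), and add $u$ to the vertex set of each. These sets satisfy (ii) by Fact 4, and (iii) by the capacities.

If there is no such flow, we find a set $Y\subseteq A\setminus B(u,v,w)$ of size at most $8p$ that meets every $v$–$w$ path. Put $W=\langle u,v\rangle_{H-Y}$, so $w\notin W$. Since $Y$ meets $P$, this path has more than $2q$ active vertices. The prefix of $P$ ending at its $q$-th active vertex avoids $Y$, so it lies in $W$. The suffix starting at its $q$-th last active vertex avoids $Y$ and leads to $w$, so it is disjoint from $W$. Hence $(Y,W)$ is a split.

**Step 2: predicting relative orientations.** Take a forcing sequence $e_0,\dots,e_\ell$ satisfying (1). For each $i$ we compute a sign $\varepsilon_i\in\{1,-1\}$ and a set $B_i\subseteq A$ of size at most $8q+4$. The set $B_i$ contains the active ends of $e_0$ and $e_i$, and the following holds:

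$(**)$ If $X$ is a repair disjoint from $B_i$ and $Q$ is a quasi-transitive orientation of $H-X$, then $Q(e_i)=\varepsilon_iQ(e_0)$.

For $i=0$, take $\varepsilon_0=1$ and let $B_0$ be the set of active ends of $e_0$.

For $i>0$, write $e_0=(a,b)$ and $e_i=(c,d)$. By Lemma 5, $\langle a,b\rangle_H=\langle c,d\rangle_H$. Apply Step 1 to the four triples
$$(a,b,c),\quad(a,b,d),\quad(c,d,a),\quad(c,d,b).$$
Let $B_i$ be the union of the four sets $B(\cdot,\cdot,\cdot)$. For each $j\le8p+1$, let $U_j$ be the union of the four sets $P_j$.

By (ii) and Fact 4, each of the modules $\langle a,b\rangle_{H[U_j]}$ and $\langle c,d\rangle_{H[U_j]}$ contains $a,b,c,d$. They are therefore equal. By Lemma 5, we can find a forcing sequence in $H[U_j]$ from $e_0$ to $e_i$ or to $e_i^{-1}$. Let $j$ vote $1$ if the sequence found ends at $e_i$, and $-1$ otherwise. Let $\varepsilon_i$ be the majority vote.

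Take $X$ and $Q$ as in $(**)$. By (iii), each vertex of $X$ lies in at most four of the sets $U_j$. So at least $4p+1$ of the $8p+1$ sets avoid $X$. For each of these, the chosen sequence is a forcing sequence of $H-X$, and its vote equals $Q(e_0)Q(e_i)$. These votes form a majority, which proves $(**)$.

**Step 3: locating the contradiction.** Suppose $\varepsilon_i\ne\varepsilon_{i+1}$ for some $i$. Output $B=B_i\cup B_{i+1}$. If a repair $X$ avoided $B$, then $e_i$ and $e_{i+1}$ would force each other in $H-X$. But $(**)$ gives $Q(e_i)\ne Q(e_{i+1})$ for every quasi-transitive orientation $Q$ of $H-X$, a contradiction.

Otherwise $\varepsilon_\ell=1$, and we output $B=B_\ell$. If a repair avoided $B$, its orientation would satisfy $Q(e_\ell)=Q(e_0)$ by $(**)$, contradicting (1).

In both cases $|B|\le16q+8\le24q$. ∎

## 4. Small checks

Let $<$ be a transitive orientation of a graph whose vertex set is partitioned into $L$ and $R$. The *type* of $y\in R$ is the pair $(y^\downarrow,y^\uparrow)$, where
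$$y^\downarrow=\{x\in L:x<y\},\qquad y^\uparrow=\{x\in L:y<x\}.$$
By transitivity, for $y,z\in R$,
$$y<z\quad\Longrightarrow\quad y^\downarrow\subseteq z^\downarrow\ \text{ and }\ y^\uparrow\supseteq z^\uparrow. \tag{2}$$

**Lemma 7.** Let $J$ be a comparability graph with vertex partition $L,R$. Suppose the vertices of $R$ have at most $r$ distinct neighbourhoods in $L$. Then $J$ has a transitive orientation in which, for every $S\subseteq L$, the vertices $y\in R$ with $N(y)\cap L=S$ have at most $4r+2$ types.

*Proof.* Choose a transitive orientation $<$ that minimizes the total number of types. Fix $S$, and let $y_1,\dots,y_m$ represent the distinct types with neighbourhood $S$.

If $x\in y_j^\downarrow\setminus y_i^\downarrow$, then $y_i<x<y_j$. So any two representatives are comparable, and we may assume $y_1<\dots<y_m$. Suppose $m\ge4r+3$. For $i=1,3,\dots,4r+1$, put
$$Z_i=\{x\in L:y_i<x<y_{i+2}\}.$$
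These $2r+1$ sets are nonempty, and $Z_i$ lies entirely below $Z_j$ when $i<j$.

*No vertex of $L$ distinguishes $Z_i$.* Let $z\in L\setminus Z_i$ be adjacent to $x\in Z_i$. By symmetry assume $z<x$. Then $z<y_{i+2}$, so $z\in S$ and $z$ is comparable with $y_i$. As $z\notin Z_i$, we get $z<y_i$. Thus $z$ is adjacent to all of $Z_i$.

*A vertex of $R$ distinguishes at most two of these sets.* Let $i<j<l$. A vertex with a neighbour in $Z_j$ lies above all of $Z_i$ or below all of $Z_l$. So it cannot distinguish all three sets.

Consequently at most $2r$ of the sets are distinguished, and some $Z=Z_i$ is a module of $J$.

Choose $x_0\in Z$. Reorient every edge $vx$ with $v\notin Z$ and $x\in Z$ in the same way as $vx_0$. The new orientation is transitive: it arises by substituting the poset on $Z$ for $x_0$ in the poset on $(V(J)\setminus Z)\cup\{x_0\}$.

The new type of a vertex is determined by its old type. The types of $y_i,y_{i+1},y_{i+2}$ agree outside $Z$, and each of these three vertices is now above all of $Z$ or below all of $Z$. So two of their types have merged, contradicting minimality. ∎

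### Pieces and checks

Fix a set $\Lambda$ of at most $r$ labels. A *labelled graph* is a graph in which each vertex has a label in $\Lambda$. A *piece* is a graph $L$ together with a set $S_\lambda\subseteq V(L)$ for each $\lambda\in\Lambda$.

For a piece $L$ and a labelled graph $R$, form $L\oplus R$ from their disjoint union by joining each vertex of label $\lambda$ to all of $S_\lambda$. The piece $\overline L$ is obtained by complementing the graph and replacing each $S_\lambda$ by $V(L)\setminus S_\lambda$. Thus $\overline{L\oplus R}=\overline L\oplus\overline R$.

We use three kinds of checks.

1. An **orientation check** is a labelled graph $K$ with a set $O$ of ordered pairs of distinct vertices of $K$. These pairs need not be edges. A piece $L$ *passes* if $L\oplus K$ has a quasi-transitive orientation containing the following *prescribed arcs*, for all $(\alpha,\beta)\in O$ and $x\in V(L)$:
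   - $(\alpha,x)$, if $x$ is adjacent to $\alpha$ but not to $\beta$;
   - $(x,\beta)$, if $x$ is adjacent to $\beta$ but not to $\alpha$.
2. A **co-orientation check** has the same data. A piece $L$ passes it if $\overline L$ passes the corresponding orientation check.
3. A **pattern check** is a labelled graph $K$ with at most $h-1$ vertices. A piece $L$ passes it if $L\oplus K$ is $\mathcal F$-free.

Whether a piece passes a check is decidable in polynomial time, by Fact 3 or by exhaustive search. Passing is preserved when vertices are deleted from the piece.

**Lemma 8.** Suppose $L\oplus R$ is a comparability graph. There is an orientation check $(K,O)$ such that:

- (a) $K$ has at most $r(4r+2)$ vertices and uses exactly the labels used by $R$;
- (b) $L$ passes it;
- (c) $L'\oplus R$ is a comparability graph for every piece $L'$ that passes it.

*Proof.* Take the orientation $<$ of $L\oplus R$ given by Lemma 7. Partition $V(R)$ into *blocks* of vertices with the same label and the same type. The vertices of $K$ are the blocks, with their labels. This gives (a).

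For a block $\alpha$, let $[\alpha]$ be the set of all vertices of $R$ having its type, regardless of label. Make $\alpha$ and $\beta$ adjacent in $K$ if $[\alpha]\ne[\beta]$ and every vertex of $[\alpha]$ is adjacent to every vertex of $[\beta]$. Put $(\alpha,\beta)\in O$ if $\alpha\ne\beta$ and $a<b$ for some $a\in\alpha$ and $b\in\beta$.

*Proof of (b).* Write $[x]=\{x\}$ for $x\in V(L)$. If $uv$ is an edge of $L\oplus K$, then all edges between $[u]$ and $[v]$ are present in $L\oplus R$, and they all point the same way. For two blocks, this follows from (2), because their types differ. In the other cases it follows from the definition of type. Orient $uv$ in this common direction.

Consider an induced path $u,v,w$ of $L\oplus K$. If $[u]=[w]$, its two edges have the same direction at $v$. Otherwise there are nonadjacent vertices $u'\in[u]$ and $w'\in[w]$. With any $v'\in[v]$, they form an induced path of $L\oplus R$ with the same directions. So the orientation is quasi-transitive.

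Now let $a<b$ witness $(\alpha,\beta)\in O$. If $x$ is adjacent to $a$ but not to $b$, transitivity gives $a<x$. If $x$ is adjacent to $b$ but not to $a$, it gives $x<b$. So all prescribed arcs are present.

*Proof of (c).* Let $Q$ be an orientation witnessing that $L'$ passes. Orient $L'\oplus R$ as follows. Use $Q$ inside $L'$ and $<$ inside $R$. Orient an edge between $x\in V(L')$ and a vertex of block $\alpha$ as $Q$ orients $x\alpha$.

We check quasi-transitivity on an induced path $u,v,w$. Up to symmetry there are four cases.

- *All three vertices lie in $R$.* The condition holds because $<$ is transitive.
- *At most one vertex lies in $R$.* Replacing that vertex, if any, by its block gives an induced path of $L'\oplus K$ with the same directions.
- *Exactly $u$ and $w$ lie in $R$.* They are nonadjacent, so their blocks are equal or nonadjacent in $K$. Either way, the two edges have the same direction at $v$.
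- *Exactly $v$ and $w$ lie in $R$.* Their blocks differ, since $u$ is adjacent to only one of them. If $v<w$, a prescribed arc gives $v\to u$. If $w<v$, a prescribed arc gives $u\to v$.

The orientation is quasi-transitive, and Ghouila-Houri's theorem gives (c). ∎

**Corollary 9.** Suppose $L\oplus R\in\mathcal C$. There is a set of checks, all passed by $L$, such that $L'\oplus R\in\mathcal C$ for every piece $L'$ passing all of them. The set contains at most one orientation check and at most one co-orientation check, and these satisfy Lemma 8(a).

*Proof.* If $\mathcal C$ requires comparability, apply Lemma 8 to $L\oplus R$. If it requires co-comparability, apply Lemma 8 to $\overline L\oplus\overline R$.

If it requires $\mathcal F$-freeness, take as pattern checks all labelled induced subgraphs of $R$ with at most $h-1$ vertices, including the empty one. These suffice because $R$ is $\mathcal F$-free, so a forbidden subgraph of $L'\oplus R$ has at most $h-1$ vertices in $R$. ∎

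## 5. The algorithm

The case $k=0$ is a recognition problem, so assume $k\ge1$. Put
$$p=2k,\qquad t=38k+4,\qquad r=t+k.$$

We may assume that a solution modifies no pair containing a deleted vertex. A solution *touches* its deleted vertices and the ends of its modified pairs. It touches at most $p$ vertices.

The graph $G$ never changes. We maintain a set $A\subseteq V(G)$, initially $V(G)$, with the following property.

> **Invariant.** If a solution exists, then some solution touches only vertices of $A$.

For $M\subseteq V(G)$, a *trace on $M$* is a set $N_G(v)\cap M$ with $v\notin M$. Let $\tau(M)$ be the number of distinct traces on $M$.

### 5.1 Tests

Fix a set $M$ with traces $N_1,\dots,N_s$, where $s\le t$. A script describes the operations of a solution that involve $M$, without naming the vertices of $M$. Formally, a *script* consists of the following.

- A label set $\Lambda$, made of $1,\dots,s$ and at most $k$ *special* labels. Each label $\lambda$ has a *base* in $\{1,\dots,s\}$, and an ordinary label is its own base. A special label stands for a single outside vertex whose adjacency to $M$ is modified.
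- A list of at most $k$ instructions on variables $x_1,\dots,x_p$. Each has one of these forms:
  - delete the vertex $x_i$;
  - remove or insert the edge $x_ix_j$, where $i\neq j$;
  - remove $x_i$ from $S_\lambda$, or insert it into $S_\lambda$, where $\lambda$ is special.

An *assignment* is an injective partial map $\varphi$ from the variables to $A\cap M$.

Given a script, define the piece $L(\varphi)$ as follows. Start with $G[M]$ and the sets $S_\lambda=N_{\mathrm{base}(\lambda)}$. Execute every instruction all of whose variables are assigned, leaving vertex deletions until last. An instruction that asks for something already true has no effect.

Suppose $\psi$ extends $\varphi$, and let $X=\operatorname{im}\psi\setminus\operatorname{im}\varphi$. Every additional instruction executed for $\psi$ involves a vertex of $X$. Hence, as pieces,
$$L(\varphi)-X=L(\psi)-X, \tag{3}$$
where vertices of $X$ that are already absent are ignored.

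A *test* is a script together with a set of checks over its labels. The set may contain any pattern checks, at most one orientation check, and at most one co-orientation check. Each orientation or co-orientation check $(K,O)$ must satisfy:

- **Size:** $K$ has at most $r(4r+2)$ vertices.
- **Coverage:** all but at most $k$ indices $j\in\{1,\dots,s\}$ are *represented*, meaning that some vertex of $K$ has a label with base $j$.

An assignment $\varphi$ *passes* the test if $L(\varphi)$ passes all its checks.

We count checks up to label-preserving isomorphism. There are $2^{O(k\log(k+1))}$ scripts, $2^{O(k^4)}$ orientation and co-orientation checks of the permitted size, and $O(k^{h-1})$ pattern checks. So the number of tests is at most a computable bound $T=2^{O(k^{h-1})}$ that is independent of $G$ and $M$. The tests can be listed in time $2^{O(k^{h-1})}$. Put
$$q=pT+1.$$

### 5.2 Solving one test

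**Lemma 10.** Let $\tau(M)\le t$, and let a test for $M$ be given. In time $q^{O(k)}n^{O(1)}$ we can do one of the following:

- (a) find a passing assignment;
- (b) correctly report that none exists;
- (c) find $M'\subsetneq M$ with $\tau(M')\le t$ and $|A\cap M'|\ge q$.

*Proof.* We search a tree of assignments, starting with the empty one. At a node $\varphi$, return $\varphi$ if it passes. If it fails and all variables are assigned, backtrack. Otherwise put $A'=(A\cap M)\setminus\operatorname{im}\varphi$ and choose a failed check.

Let $\psi$ be any passing extension of $\varphi$, and put $X=\operatorname{im}\psi\setminus\operatorname{im}\varphi$. Then $X\subseteq A'$ and $|X|\le p$. By (3), the piece $L(\varphi)-X$ passes the chosen check. We look for a small set $B\subseteq A'$ that meets every such $X$.

- For a pattern check $K$, find a forbidden induced subgraph of $L(\varphi)\oplus K$. Let $B$ be the set of its vertices in $A'$.
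- For an orientation check $(K,O)$, let $H=L(\varphi)\oplus K$. For a co-orientation check, let $H=\overline{L(\varphi)}\oplus K$. Apply Lemma 6 to $H$, its prescribed arcs, the active set $A'$, and $p,q$. Every set $X$ as above is a repair, so a hit provides $B$.

Whenever we obtain $B$, we branch over all ways to assign one unassigned variable to a vertex of $B$. Every passing extension of $\varphi$ extends one of these children. The tree has depth at most $p$, and each node has at most $p\cdot\max(24q,h)$ children. If no split occurs, we therefore reach (a) or (b) in the stated time.

It remains to turn a split $(Y,W)$ into outcome (c). Put
$$Z=Y\cup\operatorname{im}\varphi,\qquad M_1=(M\setminus Z)\cap W,\qquad M_2=(M\setminus Z)\setminus W.$$
Then $|Z|\le9p$. Each of $M_1,M_2$ contains at least $q$ vertices of $A$, so both are proper subsets of $M$. We show that one of them has at most $t$ traces.

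In the co-orientation case, replace $H$ by its complement. This does not change the modules of $H-Y$. In both cases we now have:

- $H[M\setminus Z]=G[M\setminus Z]$;
- a vertex of $K$ representing $j$ has neighbourhood $N_j\setminus Z$ in $M\setminus Z$;
- $Y$ contains no vertex of $K$.

Partition $\{1,\dots,s\}$ into three sets. Let $I_0$ contain the unrepresented indices, $I_1$ those represented by a vertex of $V(K)\cap W$, and $I_2$ the rest. By coverage, $|I_0|\le k$.

*Traces on $M_1$.* Since $W$ is a module of $H-Y$, each vertex of $M_2$ has trace $\emptyset$ or $M_1$. The same holds for each vertex outside $M$ whose trace on $M$ has index in $I_2$, because that index has a representative outside $W\cup Y$. The remaining vertices lie in $Z$ or have an index in $I_0\cup I_1$. Hence
$$\tau(M_1)\le2+9p+k+|I_1|.$$

*Traces on $M_2$.* All vertices of $W$ have the same neighbourhood in $M_2$. So the vertices of $M_1$, and the vertices outside $M$ with an index in $I_1$, share a single trace on $M_2$. Hence
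$$\tau(M_2)\le1+9p+k+|I_2|.$$

One of $I_1,I_2$ has size at most $t/2$. Also $2+9p+k=19k+2=t/2$. So $\tau(M_1)\le t$ or $\tau(M_2)\le t$, as required. ∎

### 5.3 Shrinking the active set

**Lemma 11.** Let $\tau(M)\le t$. Suppose that one passing assignment has been stored for every test for $M$ that has one. Let $A^*$ be the union of $A\setminus M$ and the images of the stored assignments. If some solution touches only vertices of $A$, then some solution touches only vertices of $A^*$.

*Proof.* Take a solution touching only $A$. Let $G'\in\mathcal C$ be the graph it produces, and let $R$ be the subgraph of $G'$ induced by its vertices outside $M$.

Label each $y\in V(R)$ as follows, where $N_G(y)\cap M=N_j$. If the solution modifies a pair consisting of $y$ and a vertex of $M$, give $y$ its own special label with base $j$. Otherwise give $y$ the label $j$. At most $k$ special labels are used.

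Name the touched vertices of $M$ by distinct variables, obtaining an assignment $\psi$. Write one instruction for each operation that involves a vertex of $M$. A modified pair between $M$ and a vertex with special label $\lambda$ becomes an instruction on $S_\lambda$. For the resulting script,
$$G'=L(\psi)\oplus R.$$

Add the checks that Corollary 9 gives for $L(\psi)\oplus R$. The size condition holds. An index $j$ is unrepresented only if the solution deletes every outside vertex with trace $N_j$. There are at most $k$ such indices, so coverage holds too. We have constructed a test that $\psi$ passes.

Let $\varphi$ be the assignment stored for this test. By Corollary 9, $L(\varphi)\oplus R\in\mathcal C$.

This graph is obtained from $G$ by the original operations lying wholly outside $M$, together with the instructions executed for $\varphi$. Each special label belongs to exactly one vertex of $R$. So each instruction causes at most one operation, of the same kind as the operation it came from. All three budgets are respected, and all touched vertices lie in $(A\setminus M)\cup\operatorname{im}\varphi\subseteq A^*$. ∎

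### 5.4 Proof of Theorem 1

While $|A|\ge q$, perform the following round.

1. Set $M=V(G)$, so that $\tau(M)=0$.
2. Run Lemma 10 on every test for $M$. If outcome (c) occurs, replace $M$ by $M'$ and restart this step.
3. Once every test for the current $M$ has outcome (a) or (b), replace $A$ by the set $A^*$ of Lemma 11.

Throughout Step 2 we have $\tau(M)\le t$ and $|A\cap M|\ge q$. Each restart shrinks $M$, so a round has at most $n$ restarts.

Step 3 preserves the invariant by Lemma 11. It keeps at most $pT<q$ vertices of $A\cap M$, so $A$ strictly shrinks. There are therefore at most $n$ rounds.

When $|A|<q$, try every set of operations that respects the budgets and touches only $A$. There are $q^{O(k)}$ such sets, and membership in $\mathcal C$ is decidable in polynomial time. By the invariant, this finds a solution whenever one exists.

The total running time is
$$T\cdot q^{O(k)}\cdot n^{O(1)}=2^{O(k^h)}n^{O(1)}.\qquad∎$$

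## 6. Concluding remarks

**Weights and protected vertices.** A given set of vertices can be protected from modification by leaving it out of the initial set $A$. With nonnegative vertex weights, we can also minimize the weight of the deleted vertices subject to the budgets. To do so, let the search in Lemma 10 record a passing assignment and backtrack, instead of stopping. If no split occurs, every passing assignment extends a recorded one. Store the recorded assignment whose deleted vertices weigh least. The exchange in Lemma 11 then never increases the weight.

**Open questions.** For the cases already known to be FPT, the specialized algorithms [1, 3, 5, 21] have a better dependence on $k$. We do not know whether vertex deletion to comparability or permutation graphs can be solved in time $2^{O(k)}n^{O(1)}$, or whether these problems have polynomial kernels.
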